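# Non-analyticity of the time constant in generalized first-passage percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** In generalized first-passage percolation on $\mathbb Z^d$, an edge is closed with probability $1-p$ and otherwise carries a weight with law $F$. The time constant is locally Lipschitz in $p$ in the supercritical phase, and one may expect it to be analytic there. We show that analyticity fails in every dimension $d\ge2$. For a generic law $F$ on $[1,2]$, which can be taken absolutely continuous, the time constant in every rational direction is nowhere analytic on a whole interval $(p_1,1)$. If closed edges are given the weight $2$ instead, the same holds on all of $(0,1)$, even for a generic continuous density. The proof combines a Fourier analysis of Russo's formula with a discontinuity in the exponential cost of long, slow geodesic segments.

## 1. Introduction

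### 1.1. Model and main results

Let $d\ge2$, and give the edges of $\mathbb Z^d$ independent weights $\tau_e$ with a law $G$ on $[0,\infty]$. An edge is *open* if its weight is finite. The passage time $T(u,v)$ is the infimum of the weights of paths from $u$ to $v$. Suppose that the open edges are supercritical, and let $[u]$ be a nearest vertex to $u$ in their infinite cluster. The *time constant*
$$\mu_G(x)=\lim_{n\to\infty}\frac{T([0],[nx])}{n}$$
exists in probability [CT]. When the finite weights are bounded, the convergence is almost sure and in $L^1$ [GM]. We write $\mu_G=\mu_G(\mathbf e_1)$, and study the time constant along the mixtures
$$F_p=pF+(1-p)\delta_L .$$
The case $L=\infty$ is generalized first-passage percolation.

Continuity in the law was proved in [CK] and, with infinite weights allowed, in [GMPT]. For the chemical distance ($F=\delta_1$, $L=\infty$), Dembin [D] obtained a log-Lipschitz bound in $p$, and Cerf and Dembin [CD] a Lipschitz bound. Can, Nakajima and Nguyen [CNN] proved the Lipschitz bound for general $F$. It has since been extended to graphs of polynomial growth [GoP] and to continuum percolation [DG].

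These works raise the question of how regular the time constant really is. Percolation quantities are commonly expected to be analytic away from critical points; see the discussion in [YZ]. Analyticity in the mixing parameter is known for the percolation density [GeP], for simple Lyapunov exponents of random matrix products [P, ADM], and for last-passage percolation on complete directed graphs [T].

The singularities previously found in first-passage percolation are tied to percolation thresholds or to moving atoms. Yukich and Zhang [YZ] showed, for two-valued weights in the plane, that the time constant is not three times differentiable in $p$ in certain directions determined by oriented percolation. Steele and Zhang [SZ] and Krishnan, Rassoul-Agha and Seppäläinen [KRS] found corners when an atomic law is *shifted*.

We show that typical mixtures have whole intervals of singular points, in every rational direction including the axis. Consider three complete metrizable spaces:

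- $\mathcal P$, the probability measures on $[1,2]$ with the weak topology;
- $\mathcal D_1$, the probability densities on $[1,2]$ with the $L^1$ distance;
- $\mathcal D_\infty$, the continuous probability densities on $[1,2]$ with the uniform distance.

A property is *generic* if it holds on a dense $G_\delta$ set.

**Theorem 1.1 (Generalized model).** *Let $d\ge2$ and $L=\infty$. For generic $F$ in $\mathcal P$, and for generic $F$ in $\mathcal D_1$, there is $p_1<1$ with the following property. For every $x\in\mathbb Z^d\setminus\{0\}$, the function $p\mapsto\mu_{F_p}(x)$ is real analytic on no open subinterval of $(p_1,1)$.*

**Theorem 1.2 (Bounded weights).** *Let $d\ge2$ and $L=2$. For generic $F$ in each of $\mathcal P$, $\mathcal D_1$ and $\mathcal D_\infty$, and for every $x\in\mathbb Z^d\setminus\{0\}$, the function $p\mapsto\mu_{F_p}(x)$ is real analytic on no open subinterval of $(0,1)$.*

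In particular, the Lipschitz theorem of [CNN] cannot be improved to analyticity in any dimension. Like Griffiths singularities [Gr], these singularities are caused by rare regions.

The theorems do not decide the question for a prescribed law such as $F=\delta_1$, and they do not exclude $C^\infty$ regularity. When $L=\infty$, they say nothing about $p\le p_1$.

### 1.2. Outline of the proof

**Step 1 (A jump).** Fix $a\in(1,2)$. We consider edges $e$ such that the best route through $e$ and the best route avoiding $e$ differ by a cycle of length about $2N$, with all weights close to $a$. If $a<\mu_G$, such a cycle can be planted on the geodesic at a cost $e^{-CN}$, in addition to the cost of its weights. The constant $C$ stays bounded as $a\uparrow\mu_G$. If $a>\mu_G$, the surrounding medium is faster than the cycle. The additional cost is then at most $(1-p)^{cN}$ for $L=\infty$, and superexponentially small for $L=2$. Thus the exponential rate jumps when $\mu_G$ crosses $a$.

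**Step 2 (Detecting the jump via Russo's formula).** We perturb the density of $F$ by fast oscillations in two narrow windows near $a$, and test Russo's formula at the same frequency. Up to a negligible error, only long cycles of the above kind contribute. This gives two nearby laws whose time constants differ by a function $\Delta_N(p)$ that has the jump of Step 1.

**Step 3 (Analytic functions have no such jump).** If analyticity held for a non-meagre set of laws, Baire's theorem would make the functions $\Delta_N$ holomorphic and uniformly bounded on a fixed disc. The jump would then contradict the two-constants theorem.

### 1.3. Notation

- $|z|$ is the $\ell^1$ norm, $\Lambda_t(z)=(z+[-t,t]^d)\cap\mathbb Z^d$, and $\Lambda_t=\Lambda_t(0)$. The box $\Lambda_t(e)$ is centred at a fixed endpoint of $e$. We put $\mathbb H_t=\{z:z_1=t\}$.
- Paths are self-avoiding, and $|\pi|$ is the number of edges of $\pi$. A *staircase* is a path made of at most $d$ straight pieces, parallel to distinct axes.
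- $G\preceq G'$ denotes stochastic domination, and $q=G(\{\infty\})$.

### 1.4. Organization

Section 2 collects the ingredients, including the two estimates of Step 1. Section 3 proves the theorems. The estimates of Step 1 are proved in the Appendix.

## 2. Main ingredients of proof

### 2.1. Bypassing closed edges

The time constant is a norm with the symmetries of the lattice. It is monotone under $\preceq$, and continuous under weak convergence of supercritical laws on $[0,\infty]$ [GMPT]. The shape theorem [CoD, K], applied to truncated weights, therefore gives
$$\liminf_{t\to\infty}T(0,\mathbb H_t)/t\ge\mu_G\qquad\text{a.s.}\tag{2.1}$$

A law on $[1,2]\cup\{\infty\}$ is *admissible* if $q\le q_0$, where $q_0=q_0(d)>0$ is sufficiently small. In particular, we may assume that $\mu_G<3$ and that the percolation density $\theta$ is at least $1/2$.

Call two closed edges adjacent if they lie in a common unit square, and call the resulting components *obstacles*. Let $Z(\pi)$ be the total size of the obstacles containing an edge of $\pi$. Part (a) below follows the cycle-space argument of [GoP].

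**Lemma 2.1.** *For admissible $G$, the following hold in $\mathbb Z^d$ and in a half-space.*

*(a) If $T(u,v)<\infty$, then for every path $\pi$ from $u$ to $v$,*
$$T(u,v)\le\sum_{f\in\pi\text{ open}}\tau_f+12dZ(\pi).$$

*(b) Let $Z$ be the total size of the obstacles of size at least $k$ that meet a given edge set $E$. Then $\mathbb P(Z\ge t)\le q^{t/2}\exp(2^{1-k}|E|)$.*

*(c) For $t\ge|u-v|$, we have $\mathbb P(14dt\le T(u,v)<\infty)\le q^{t/4}$.*

*Proof.* (a) Let $\pi'$ be an open path from $u$ to $v$. Modulo 2, $\pi+\pi'$ is a sum of unit squares. Add to $\pi$ those squares of the sum that meet an obstacle counted in $Z(\pi)$. The result also equals $\pi'$ plus the remaining squares, so it has no closed edge. It contains a path from $u$ to $v$, and has at most $6dZ(\pi)$ edges outside $\pi$.

(b) At most $(17d)^s$ connected sets of size $s$ contain a given edge. Summing over families of disjoint closed connected sets $S$ that meet $E$ and have size at least $k$, we get
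$$\mathbb E[q^{-Z/2}]\le\prod_S(1+q^{|S|/2})\le\exp(2^{1-k}|E|).$$

(c) Apply (a) and (b) to a staircase. ∎

### 2.2. Russo's type formula

Fix $x\in\mathbb Z^d\setminus\{0\}$, and add to the lattice an extra edge of weight $3|x|n$ from $0$ to $nx$. Let
$$X=\min\{T(0,nx),\,3|x|n\}$$
be the resulting distance. Let $\Gamma$ be a geodesic for $X$, chosen by a fixed rule. It has at most $3|x|n$ edges.

For a lattice edge $e$, let $X^{e,t}$ be the value of $X$ when $\tau_e$ is set to $t$. The *critical value*
$$\kappa_e=X^{e,\infty}-X^{e,0}$$
does not depend on $\tau_e$, and is 1-Lipschitz in every other weight. We have $X=X^{e,0}+\tau_e\wedge\kappa_e$. Also, $\tau_e<\kappa_e$ implies $e\in\Gamma$, which implies $\tau_e\le\kappa_e$.

For random variables or events $Y_e$ indexed by the edges, write
$$\langle Y_e\rangle=\frac1n\sum_e\mathbb E[Y_e].$$

**Lemma 2.2.** *Let $G_s=G+s\zeta$, $0\le s\le s_1$, be admissible, where $\zeta$ is a signed measure on $[1,2]$ of mass zero. Then*
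$$\mu_{G_{s_1}}(x)-\mu_G(x)=\theta^{-2}\lim_{n\to\infty}\int_0^{s_1}\Big\langle\int(t\wedge\kappa_e)\,\zeta(dt)\Big\rangle_{G_s}ds .$$

*Proof.* The variable $X$ depends on finitely many weights. Differentiating the product measure shows that the integrand is $\frac{d}{ds}\mathbb E_{G_s}X/n$. The probability that $0$ and $nx$ both lie in the infinite cluster tends to $\theta^2$. The probability that they share a finite cluster tends to zero. Hence
$$\mathbb E_{G_s}X/n\to\theta^2\mu_{G_s}(x)+3(1-\theta^2)|x|,$$
and $\theta$ does not depend on $s$. ∎

### 2.3. Regular laws and lattice animals

Let $\lambda\in(0,1)$, let $1/\eta\ge10$ be an integer, and put $K=10^5d^4\eta^{-3}$. An admissible law $G$ is *regular*, with parameters $(\eta,\lambda)$, if
$$G([1,1+2\eta])\le(8d)^{-2},\quad G([1,1+K^{-1}])\ge\lambda,\quad G([2-\eta,2])\ge\lambda,\quad \mu_G\le2-3\eta .$$
By a union bound,
$$\mathbb P\big(\text{some path of length $l$ from $0$ has at least $l/2$ weights}\le1+2\eta\big)\le2^{-l}.\tag{2.2}$$
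Outside this event, all such paths have weight at least $(1+\eta)l$. Thus $\mu_G\ge1+\eta$.

**Lemma 2.3.** *If $F_p$ and $F_{p'}$ are regular and $p'<p$, then $\mu_{F_{p'}}>\mu_{F_p}$.*

*Proof.* The law $F_{p'}$ dominates the law obtained from $F_p$ by moving the mass $(p-p')F|_{[1,1+\eta]}$ to the point $2$. Apply Lemma 2.2 to this move, with $x=\mathbf e_1$. Per unit of moved mass, $\int(t\wedge\kappa)\zeta(dt)$ is nonnegative, and is at least $\eta$ for $\kappa\ge1+2\eta$. By (2.2), with probability at least $\theta^2-o(1)$, at least $n/2$ edges of $\Gamma$ satisfy $\kappa_e\ge\tau_e>1+2\eta$. ∎

As in [CNN], we control sums along $\Gamma$ by lattice animals.

**Lemma 2.4** ([CNN, Lemma 2.6]). *Suppose that each event $A_e$ depends only on the weights in $\Lambda_R(e)$ and has probability at most $\varepsilon$. The expected maximum of $\sum_{e\in\pi}\mathbf 1_{A_e}$, over paths from $0$ of length at most $l$, is at most $C(d)\,lR^d\varepsilon^{1/d}$.*

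In particular, $\langle\{e\in\Gamma\}\cap A_e\rangle\le CR^d\varepsilon^{1/d}$. Now let $G$ be regular, and let $B_e\subset A_e\cap\{\kappa_e\ge1+\eta/2\}$ be events not depending on $\tau_e$. Requiring $\tau_e\le1+K^{-1}$ costs a factor at most $\lambda^{-1}$ and puts $e$ on $\Gamma$. Hence
$$\langle\kappa_e\ge1+\eta/2\rangle\le C,\qquad\langle B_e\rangle\le CR^d\varepsilon^{1/d}.\tag{2.3}$$

### 2.4. The two sides of the jump

An open path $(z^0,\dots,z^\ell)$ is *$a$-slow* if $T(z^i,z^j)\ge a(j-i)-2$ for all $i<j$. The existence of such a path from $z$ depends only on $\Lambda_{3\ell}(z)$. It is preserved when finite weights are increased within $[1,2]$.

**Proposition 2.5.** *There is $c_0=c_0(d)>0$ with the following property. Let $\overline G$ be admissible, $\bar q=\overline G(\{\infty\})$, and $\mu_{\overline G}<a\le2$. For all large $\ell$, uniformly over admissible $G\preceq\overline G$:*

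*(a) if $\bar q=0$, then $\mathbb P(\exists v:|v|\le\ell,\ T(0,v)\ge a\ell-2)\le\exp(-\ell^{5/4})$;*

*(b) if $\bar q>0$, then $\mathbb P(\text{an $a$-slow path of length $\ell$ starts at }0)\le\bar q^{\,c_0\ell}$.*

For $N\in\mathbb N$, put
$$\beta=N^{-2},\qquad w=N^{-4},\qquad W_1=[a,a+w),\qquad W_2=\beta+W_1 .$$
Let $\mathcal R_e$ be the event that there are geodesics $\gamma$ for $X^{e,0}$ and $\gamma'$ for $X^{e,\infty}$ such that:

- $\gamma\setminus\gamma'$ consists of $e$ and $N$ edges with weights in $W_1$;
- $\gamma'\setminus\gamma$ consists of $N+1$ edges with weights in $W_2$;
- all these edges lie in $\Lambda_{N+1}(e)$.

**Proposition 2.6.** *There is $C_0=C_0(d,\eta,\lambda)$ with the following property. Let $\underline G$ be admissible, and let $a\in[1+\eta,2-3\eta]$ satisfy $a<\mu_{\underline G}$. For all large $N$, uniformly over regular $G\succeq\underline G$,*
$$\liminf_{n\to\infty}\langle\mathcal R_e\rangle\ge e^{-C_0N}G(W_1)^NG(W_2)^{N+1}.$$

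The essential point is that neither $c_0$ nor $C_0$ depends on $q$ or on the distance from $a$ to the time constant.

## 3. Non-analyticity of the time constant: Proof of Theorems 1.1 and 1.2

### 3.1. Reduction to a uniform bound

It suffices to treat a fixed $x$. Let $\mathbb D\subset\mathbb C$ be a disc with rational centre $p^\circ$ and rational radius. We require $\overline{\mathbb D}\cap\mathbb R$ to lie in $(0,1)$, and in $(1-q_0,1)$ if $L=\infty$. For $k\in\mathbb N$, let $\mathcal A(\mathbb D,k)$ be the set of $F\in\mathcal P$ for which $p\mapsto\mu_{F_p}(x)$ extends holomorphically to $\mathbb D$ with modulus at most $k$. By continuity of the time constant and Montel's theorem, this set is weakly closed.

A *step density* is a positive, piecewise constant density with rational values and breakpoints. These form a countable dense subset of $\mathcal P$ and of $\mathcal D_1$.

**The case $L=\infty$.** Each step density has time constant less than $2$. By continuity, it has a weakly open neighbourhood $\mathcal O$ and parameters $\eta,\lambda$, $p_1\in(3/4,1)$ such that $F_p$ is regular for all $F\in\mathcal O$ and $p\ge p_1$. We will increase $p_1$ in Section 3.4, depending only on $(d,\eta,\lambda)$.

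The union of these countably many neighbourhoods is open and dense. So it suffices to show that $\mathcal A(\mathbb D,k)\cap\mathcal O$ has empty interior whenever $\mathbb D\cap\mathbb R\subset(p_1,1)$. Suppose not. Then this set contains an $L^1$ ball $\mathcal U$ of densities around a step density $f_0$.

**The case $L=2$.** It suffices to show that $\mathcal A(\mathbb D,k)$ has empty interior in each of the three spaces. Suppose not. Then it contains a uniform ball $\mathcal U$ of measurable densities around a step density $f_0$. For $\mathcal D_\infty$, this follows by mollification and weak closedness. After shrinking $\mathcal U$, we can choose $\eta,\lambda$ so that $F_p$ is regular for all $F\in\mathcal U$ and $p\in\mathbb D\cap\mathbb R$.

We derive a contradiction in both cases. From now on, $C$, $c$ and $O(\cdot)$ may depend on all fixed data, but not on $N$, $n$, $p$ or $s$.

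### 3.2. The perturbed laws

Put $C_1=C_0+5$. If $L=\infty$, fix
$$0<m\le\min\{e^{-C_1-2},\ (4d)^{-4/\eta}/81\}$$
so small that $(1-2m)f_0+2m\nu$ lies in $\mathcal O$ for all $\nu\in\mathcal P$, and in $\mathcal U$ for all densities $\nu$. Set $m_\infty=m$. If $L=2$, set $m=N^{-5}$ and $m_\infty=0$.

Let $J\subset\mathbb D$ be a compact real interval with left endpoint $p^\circ$. For $p_*<p^\circ$, let $h$ be the harmonic measure of $J$ in $\mathbb D\setminus J$, seen from $p_*$. An endpoint of a segment is a regular boundary point, so $h\to1$ as $p_*\uparrow p^\circ$. Fix $p_*$ so that
$$h>\frac{A}{A+1},\qquad A=\begin{cases}14\log(1/m)+C_1,&L=\infty,\\14,&L=2.\end{cases}\tag{3.1}$$

Let $F^a=(1-2m_\infty)f_0+2m_\infty\delta_a$, and take $p_0\in(p_*,p^\circ)$. By continuity and regularity, $\mu_{F^a_{p_0}}=a$ for some $a\in(1,2)$. By Lemma 2.3 and continuity, there is therefore a *rational* $a$ with
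$$1+\eta\le\mu_{F^a_{p^\circ}}<a<\mu_{F^a_{p_*}}\le2-3\eta.\tag{3.2}$$

For large $N$, choose $\delta\in[m^{3N}/2,m^{3N}]$ such that $1$, $a$, $w$ and the breakpoints of $f_0$ belong to $\delta\mathbb Z$. Fix a smooth $\chi:\mathbb R\to[0,1]$, equal to $1$ on $[-\frac14,\frac14]$ and supported in $[-\frac12,\frac12]$. Define
$$t_0=a+(N+1)\beta,\qquad\psi(t)=\chi\Big(\frac{t-t_0}{\beta}\Big)\cos\frac{2\pi t}{\delta},$$
and, for $0\le s\le\delta^4$,
$$f_{N,s}(t)=(1-2m)f_0(t)+\frac mw\Big(1+\cos\frac{2\pi t}{\delta}\Big)\mathbf 1_{W_1\cup W_2}(t)-s\psi''(t).$$
Since $|s\psi''|\le C\delta^2$, these are densities in $\mathcal U$ for large $N$. They lie between $c$ and $CN^4$. Put
$$G_{p,s}=pf_{N,s}+(1-p)\delta_L,\qquad\Delta_N(p)=\mu_{G_{p,\delta^4}}(x)-\mu_{G_{p,0}}(x).$$
Then $\Delta_N$ extends holomorphically to $\mathbb D$, with $|\Delta_N|\le2k$. Since $-\int(t\wedge\kappa)\psi''(t)\,dt=\psi(\kappa)$, Lemma 2.2 gives
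$$\Delta_N(p)=p\,\theta^{-2}\lim_{n\to\infty}\int_0^{\delta^4}\langle\psi(\kappa_e)\rangle_{G_{p,s}}\,ds.\tag{3.3}$$

As $N\to\infty$, the laws $f_{N,s}$ converge weakly to $F^a$, uniformly in $s$. The support of $F^a$ is $[1,2]$, so the quantile functions converge uniformly. Shift the finite weights of the two laws in (3.2) by a small constant, truncating to $[1,2]$. This gives laws $\underline G,\overline G$, independent of $N$, such that for large $N$
$$\underline G\preceq G_{p_*,s},\qquad G_{p,s}\preceq\overline G\quad(p\in J),\qquad\mu_{\overline G}<a<\mu_{\underline G}.\tag{3.4}$$
If $L=\infty$, then $\overline G(\{\infty\})=1-p^\circ\le1-p_1$. If $L=2$, the same argument shows that all $G_{p,s}$ with $p\ge p_*$ are dominated by a fixed law on $[1,2]$ with time constant less than $2-\eta$.

Below, $G=G_{p,s}$ with $p\in\{p_*\}\cup J$. Write $\omega=G(W_1\cup W_2)$. Then $\omega\le3m$ if $L=\infty$, and $\omega\le CN^{-4}$ if $L=2$.

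### 3.3. Fourier analysis of the critical value

Let $l_1=4dN/\eta$ and $R=3l_1+1$. We ignore the edges $e$ for which $\Lambda_R(e)$ contains $0$ or $nx$, since their contribution vanishes as $n\to\infty$. Let $E$ be the set of edges of $\Lambda_R(e)$ other than $e$.

Call $f\in E$ *continuous* if $\tau_f<2$. Let $\bar\tau$ be obtained by rounding the weights of the continuous edges down to $\delta\mathbb Z$. Bars denote quantities computed from $\bar\tau$. Given $\bar\tau$, the remainders are independent, and
$$\mathbb E[e^{\pm2\pi i\tau_f/\delta}\mid\bar\tau]=\rho_f+O(\delta),\qquad\rho_f=\frac{m/(2w)}{(1-2m)f_0(\tau_f)+m/w}\,\mathbf 1_{\tau_f\in W_1\cup W_2}.\tag{3.5}$$
The numbers $\rho_f\in[0,1/2]$ are almost surely functions of $\bar\tau$.

Consider the two problems $X^{e,0}$ and $X^{e,\infty}$. Call $e$ *stable* if, in both problems, every continuous $\bar\tau_f$ is at distance more than $|E|\delta$ from the critical value of $f$ computed from $\bar\tau$.

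Suppose that $e$ is stable. In either problem, all paths with $\bar\tau$-weight within $|E|\delta$ of the minimum then use the same continuous edges. Consequently, $\tau$ and $\bar\tau$ have the same geodesics. If $\gamma$ and $\gamma'$ are geodesics for $X^{e,0}$ and $X^{e,\infty}$, then
$$\kappa_e=\bar\kappa_e+\sum_{f\text{ continuous}}(\mathbf 1_{f\in\gamma'}-\mathbf 1_{f\in\gamma})(\tau_f-\bar\tau_f).\tag{3.6}$$
Define
$$Y_e=\mathbf 1_{e\text{ stable}}\;\chi\Big(\frac{\bar\kappa_e-t_0}{\beta}\Big)\cos\frac{2\pi\bar\kappa_e}{\delta}\prod_{f\in\gamma\triangle\gamma'\text{ continuous}}\rho_f .$$
This depends neither on $\tau_e$ nor on the choice of $\gamma,\gamma'$.

**Lemma 3.1.** *We have $\langle e\text{ unstable},\ \kappa_e\ge a\rangle\le N^C\delta$ and $|\langle\psi(\kappa_e)\rangle-\langle Y_e\rangle|\le N^C\delta$.*

*Proof.* The first bound is a version of the isolation argument of [MVV]. If $e$ is unstable, then some continuous $\tau_f$ is within $3|E|\delta$ of its unrounded critical value in one of the two problems. Given all other weights, this has probability at most $N^C\delta$.

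If $\kappa_e\ge a$ for one value of $\tau_f\in[1,2]$, then $\kappa_e\ge1+\eta/2$ on an interval of values of length $\eta/2$. This interval has probability at least $c$. Summing over $f$ gives
$$\mathbb P(e\text{ unstable},\ \kappa_e\ge a)\le N^C\delta\,\mathbb P(\kappa_e\ge1+\eta/2),$$
and (2.3) applies.

Next, $|\kappa_e-\bar\kappa_e|\le|E|\delta$, and both cutoff factors vanish unless $\kappa_e\ge a$. On the stable event, replace $\kappa_e$ by $\bar\kappa_e$ inside $\chi$. Then take the conditional expectation of the cosine given $\bar\tau$, using (3.5) and (3.6). The result is $Y_e$, with an expected error at most $N^C\delta\,\mathbb P(\kappa_e\ge a)$. Apply (2.3) again. ∎

Suppose that $Y_e\ne0$. Then $a\le\kappa_e\le2$, so $e\in\gamma$. Let $u$ be the last vertex of $\gamma'$ on the part of $\gamma$ before $e$. Let $v$ be its first subsequent vertex on the part after $e$. We may replace $\gamma'$ by $\gamma$ before $u$ and after $v$. Then $\gamma\triangle\gamma'$ is a single cycle, with sides $P\subset\gamma$ and $P'\subset\gamma'$ from $u$ to $v$. It has two further properties.

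1. Every edge of the cycle in $E$ has weight in $W_1\cup W_2\cup\{2\}$.
2. If a lattice subpath of $P\setminus\{e\}$ or of $P'$ has weight $t$ and endpoints $z,z'$, then $T(z,z')\ge t-2$, whatever the value of $\tau_e$. Indeed, both $\gamma$ and $\gamma'$ are within $2$ of optimal when $\tau_e=0$.

Make these choices by a fixed rule. Let $\mathcal L_e$ be the event that $Y_e\neq0$ and the cycle has more than $R$ edges. Let $\mathcal S_e$ be the event that $Y_e\ne0$ and it has at most $R$ edges.

**Lemma 3.2.** *We have $\langle\mathcal L_e\rangle\le N^Cm^{3N}$. On $\mathcal S_e$ we have $Y_e\ge0$ and $|P'|\ge N+1$. If $L=\infty$, we also have $|P|\ge N+1$ on $\mathcal S_e$.*

*Proof.* On $\mathcal L_e$, follow the cycle for $R-1$ edges after $e$. The vertices $u,v$ cut this arc into at most three pieces. So $P\setminus\{e\}$ or $P'$ has a subpath of $l_1$ edges in $E$.

If at least $4dN$ of these edges have weights in $W_1\cup W_2$, a local event of probability at most $N^C(4d)^{l_1}\omega^{4dN}$ occurs. Otherwise $L=2$ and the subpath has weight at least $(2-\eta)l_1$. By property 2 and Proposition 2.5(a), a local event of probability at most $N^C\exp(-N^{5/4})$ then occurs. By (2.3) and the choice of $m$,
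$$\langle\mathcal L_e\rangle\le N^C\Big[\big((4d)^{1/\eta}\omega\big)^{4N}+e^{-N^{5/4}/d}\Big]\le N^Cm^{3N}.$$

On $\mathcal S_e$, the cycle lies in $\Lambda_R(e)$. Hence $\bar\kappa_e\in\delta\mathbb Z$, and $Y_e\ge0$.

For each of the weight classes $W_1,W_2,\{2\}$, subtract its number of edges in $P\setminus\{e\}$ from its number in $P'$. Call the results $j_1,j_2,j_3$. Since $|\bar\kappa_e-t_0|\le\beta/2$,
$$\big|(j_1+j_2-1)a+2j_3+(j_2-N-1)\beta\big|\le\beta/2+Rw<\beta .$$
The last term on the left is $O(1/N)$, and $a$ is a fixed rational. So the first two terms sum to zero, and then $j_2=N+1$. If $L=\infty$, then $j_3=0$, and hence $j_1=-N$. ∎

### 3.4. Bounds on the derivative

**Proposition 3.3.** *For large $N$ and all $s\in[0,\delta^4]$,*
$$\liminf_{n\to\infty}\langle\psi(\kappa_e)\rangle_{G_{p_*,s}}\ge\begin{cases}m^{2N}e^{-C_1N},&L=\infty,\\N^{-10N}e^{-CN},&L=2,\end{cases}$$
*while for all $p\in J$,*
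$$\limsup_{n\to\infty}|\langle\psi(\kappa_e)\rangle_{G_{p,s}}|\le\begin{cases}m^{2N}e^{-(C_1+1)N},&L=\infty,\\N^{-15N+C},&L=2.\end{cases}$$

*Proof of the lower bound.* On $\mathcal R_e$ we have $|\kappa_e-t_0|\le(N+1)w$. If $e$ is also stable, then the cutoff and the cosine in $Y_e$ equal $1$. So $Y_e\ge\rho_*^{2N+1}$, where $\rho_*$ is the least positive value of $\rho_f$. By Lemmas 3.1 and 3.2, (3.4) and Proposition 2.6, the lower limit is at least
$$e^{-C_0N}\big(\rho_*\min_iG(W_i)\big)^{2N+1}-N^Cm^{3N}.$$
If $L=\infty$, then $\rho_*\ge1/4$ and $G(W_i)\ge m/2$. If $L=2$, then $\rho_*\ge c/N$ and $G(W_i)\ge cN^{-4}$. Both bounds follow.

*Proof of the upper bound.* By Lemmas 3.1 and 3.2, it suffices to bound $\langle\mathcal S_e\rangle$, at the price of an error $N^Cm^{3N}$. On $\mathcal S_e$, the first $N$ edges of $P'$ form an $a$-slow path. If $L=2$, then Proposition 2.5(a) and (2.3) give $\langle\mathcal S_e\rangle\le N^Ce^{-N^{5/4}/d}$, which is enough.

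Let $L=\infty$. For each $e$, there are at most $R^3(2d)^R$ possible pairs $(P,P')$. Fix one, and let $\mathcal D$ be the event that $\mathcal S_e$ occurs with this pair. Let $A_e$ be the event that, after all weights on the cycle are set to $2-\eta$, an $a$-slow path of length $N$ starts at $u$. By regularity and Proposition 2.5(b),
$$\mathbb P(A_e)\le\lambda^{-R}(1-p_1)^{c_0N}.$$

Condition on the weights off the cycle. By Lemma 3.2, the conditional probability of $\mathcal D$ is at most $\omega^{2N+1}$. Suppose that it is positive. Then $A_e$ occurs, by property 2.

Starting from a configuration in $\mathcal D$, give the edges of $P$ any weights in $[1,1+K^{-1}]$, and those of $P'$ any weights in $[2-\eta,2]$. Apart from $e$, this lowers weights on $\gamma$ and raises weights off $\gamma$. So $\kappa_e$ does not decrease, and $e\in\Gamma$ in the new configuration. Consequently,
$$\mathbb P(\mathcal D)\le(3m)^{2N+1}\lambda^{-R}\,\mathbb P(e\in\Gamma,\ A_e).$$
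Apply Lemma 2.4 and sum over the pairs. Since $R\le13dN/\eta$, we obtain
$$\langle\mathcal S_e\rangle\le N^Cm^{2N}\big[C_2(1-p_1)^{c_0/d}\big]^N,\qquad C_2=C_2(d,\eta,\lambda).$$
The choice of $p_1$ announced in Section 3.1 is $C_2(1-p_1)^{c_0/d}\le e^{-C_1-2}$. This completes the proof. ∎

### 3.5. Proof of Theorems 1.1 and 1.2

Put $b_N=N$ if $L=\infty$, and $b_N=5N\log N$ if $L=2$. Recall that $\delta^4\asymp m^{12N}$. By (3.3) and Proposition 3.3,
$$\log|\Delta_N(p_*)|\ge-(A+o(1))\,b_N,\qquad\log\sup_J|\Delta_N|\le-(A+1+o(1))\,b_N .$$
The two-constants theorem [R] states that
$$\log|\Delta_N(p_*)|\le h\log\sup_J|\Delta_N|+(1-h)\log(2k).$$
Letting $N\to\infty$ gives $h(A+1)\le A$, contrary to (3.1). ∎

## Appendix A. Slow paths: Proof of Proposition 2.5

Put $r=(a-\mu_{\overline G})/5$. Let $T_H$ be the passage time for the weights $\tau_e\wedge H$. For integers $H$ and $B$, call $y$ *bad* if $T_H(y,v)>(a-2r)B$ for some $v$ with $|v-y|\le B$. This event depends only on $\Lambda_{2B}(y)$.

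### A.1. Truncated weights

We claim that for all large $H$ and all $B\ge H^{40}$,
$$\mathbb P(y\text{ is bad})\le\exp(-B^{5/4}).\tag{A.1}$$
This proves (a). The argument uses disjoint parallel routes, as in Kesten's upper tail estimate [K].

By monotonicity, assume that $G=\overline G$. By $L^1$ convergence, for large $H$,
$$\mathbb ET_H(0,H^2\mathbf e_1)\le\mathbb ET([0],[H^2\mathbf e_1])+2H\,\mathbb E|[0]|\le(a-4r)H^2 .$$
Fix $v$, and assume by symmetry that $v-y$ has nonnegative coordinates. Move from $y$ to within distance $dH^2$ of $v$ in at most $B/H^2$ steps of the form $H^2\mathbf e_i$. Let $S$ be the sum of the times $T_H$ of these steps.

Each term is at most $H^3$ and depends on a box of radius $H^3$. The terms therefore split into $3dH$ classes of independent variables. Hoeffding's inequality gives
$$\mathbb P(S>(a-3r)B)\le3dH\exp(-cB/H^6)\le\exp(-B^{4/5}).$$

Translate the construction by $3jH^3(\mathbf e_1-\mathbf e_2)$ for $1\le j\le\lceil\sqrt B\rceil$. Since the route is monotone, the translates depend on disjoint sets of edges. Joining any translate to $y$ and $v$ costs $O(H^4\sqrt B)\le rB$. Thus $\mathbb P(T_H(y,v)>(a-2r)B)\le\exp(-B^{13/10})$. A union bound over $v$ proves (A.1).

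### A.2. Infinite weights

Let $\alpha=1/(200d^2)$, and fix an integer $j_*\ge48d/(\alpha r)$. Define
$$H_1=12d\lceil\log^2\ell\rceil,\qquad B_j=H_j^{40},\qquad H_{j+1}=12dB_j,\qquad k_j=\lceil\alpha\ell/B_j\rceil .$$
For large $\ell$, the following hold outside an event of probability $\bar q^{\,c_0\ell}$, with $c_0=c_0(d)$.

1. No $v$ with $|v|\le\ell/(15d)$ has $\ell-2\le T(0,v)<\infty$. This follows from Lemma 2.1(c).
2. The obstacles of size at least $\log^2\ell$ that meet $\Lambda_{2\ell}$ have total size at most $\alpha\ell/8$. This follows from Lemma 2.1(b).
3. For each $j\le j_*$, any family of $(H_j,B_j)$-bad points $y\in\Lambda_\ell$ with disjoint boxes $\Lambda_{2B_j}(y)$ has fewer than $k_j/4$ members. By (A.1), the failure probability is at most
$$\sum_{j\le j_*}\big((2\ell+1)^de^{-B_j^{5/4}}\big)^{k_j/4}\le e^{-\ell\log\ell}.$$

Assume these properties, and suppose that $(z^0,\dots,z^\ell)$ is an $a$-slow path from $0$. The size ranges $(H_j/(12d),B_j]$ are disjoint. So, for some $j\le j_*$, the obstacles meeting $\Lambda_{2\ell}$ with size in this range have total size at most $\ell/j_*$. Call them *intermediate*, and drop the index $j$.

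By property 1, some coordinate of $z^\ell$ has absolute value greater than $\ell/(15d^2)$. We can therefore choose $k$ vertices $z^i$, with $i\le\ell-B$, whose values of this coordinate differ pairwise by at least $10B$. An obstacle of size $s$ meets at most one of the boxes $\Lambda_{2B}(z^i)$ if $s\le B$, and at most $2s/B$ of them otherwise. Among the chosen vertices:

- fewer than $k/4$ are bad;
- at most $k/4$ have a box meeting an obstacle of size greater than $B$;
- at most $12d\ell/(j_*rB)\le k/4$ have a box meeting intermediate obstacles of total size at least $rB/(12d)$.

Take a remaining vertex $z^i$. Apply Lemma 2.1(a) to a $T_H$-geodesic from $z^i$ to $z^{i+B}$; it stays in the box. Each obstacle of size at most $H/(12d)$ on this geodesic is paid for by one of its closed edges, whose truncated weight is $H$. Hence
$$T(z^i,z^{i+B})\le(a-2r)B+rB<aB-2,$$
a contradiction. ∎

## Appendix B. Excluding fast excursions at a bounded rate

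The following estimate makes $C_0$ independent of the gap between $a$ and the time constant.

**Proposition B.1.** *There are $\Theta$ and $C_3$, depending only on $d$, with the following property. If $G$ is admissible, $a\in[1,2]$ and $a<\mu_G$, then for all large $l$,*
$$\mathbb P\big(T(i\mathbf e_1,\mathbb H_{i+j})\ge aj-\Theta\ \text{ for all }0\le i\le l,\ j\ge0\big)\ge e^{-C_3l}.$$

Let $U_j(z)$ be the least weight of a path from $z$ to $\mathbb H_{z_1+j}$ whose vertices other than $z$ have first coordinate greater than $z_1$. Given $D\in\mathbb N$, say that $z$ has a *$j$-jump* if $U_j(z)\le aj-\Theta D$. This requires $j\ge\Theta D$. For a finite set $I$ of lengths, put
$$u_k(I)=\mathbb P\big(\text{no }z\in[0,kD)\times[0,D)^{d-1}\text{ has a $j$-jump with }j\in I\big).$$
By the FKG inequality and subadditivity,
$$\mathsf c(I):=\lim_{k\to\infty}-\tfrac1k\log u_k(I)\in[0,\infty]$$
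exists. Moreover, $u_k(I)\le e^{-k\mathsf c(I)}$ for every $k$, and $\mathsf c(I\cup I')\le\mathsf c(I)+\mathsf c(I')$.

**Lemma B.2.** *If the integer $\Theta=\Theta(d)$ is large enough, then $\mathsf c([1,j_*])\le1$ for all $D$ and $j_*$.*

*Proof.* Suppose not. We concatenate jumps to obtain a path that contradicts (2.1). All constants in this proof depend only on $d$.

*Splitting the lengths.* Put $j_1=\Theta D$. Let $j_{i+1}\ge j_i$ be the least integer with $\mathsf c([j_i,j_{i+1}])\ge2^{-i}$. By induction and subadditivity, $\mathsf c([1,j_i))\le1-2^{1-i}$. Hence all $j_i$ exist and are at most $j_*$. Put
$$b_i=4^iD,\qquad I_i=[b_i+j_i,\ 2b_i+j_{i+1}].$$
The gap between $I_i$ and $I_{i+1}$ is $2b_i$.

*Reaching each window.* Let $\varsigma=\inf\{t\ge1:U_t(0)=\infty\}$. In the half-space $\{z_1\ge1\}$, the infinite open cluster is unique [BGN]. For small $q_0$, the Peierls argument [G] bounds each of the following probabilities by $(Cq)^{t+1}$:

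- the probability that a given vertex lies in a finite cluster of diameter at least $t$;
- the probability that a given straight segment of length $t$ avoids the infinite cluster.

Diameters here are in the supremum norm. In particular, $\mathbb P(\varsigma<\infty)\le1/100$ and $\mathbb P(t\le\varsigma<\infty)\le Ce^{-t}$.

Let $\sigma_i$ be the least $t\in I_i$ such that
$$U_t(0)\le at-\Theta D+100d^2b_i,\tag{B.1}$$
with $\sigma_i=\infty$ if there is none. We claim that
$$\mathbb P(\sigma_i=\infty,\ \varsigma=\infty)\le Ce^{-2^i}.\tag{B.2}$$

Write $b=b_i$. Outside an event of probability $e^{-2^i}$, some $z\in[b,2b)\times[0,D)^{d-1}$ has a $j$-jump with $j\in[j_i,j_{i+1}]$. By the Peierls bounds and Lemma 2.1(c), the following hold in the half-space outside an event of probability $Ce^{-b}$:

- open paths of diameter at least $b$ starting in $\Lambda_{3b}$ belong to the infinite cluster;
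- the segment from $2b\mathbf e_1$ to $3b\mathbf e_1$ meets this cluster;
- connected vertices of $\Lambda_{3b}$ have passage time at most $84d^2b$.

Assume also that $\varsigma=\infty$. If $j_i>b$, join $0$ to $z+\mathbf e_1$ and follow the jump. This gives (B.1) at $t=z_1+j$. If $j_i\le b$, then $\Theta D\le b$, and joining $0$ to the segment gives (B.1) at $t=b+j_i$. This proves (B.2).

*Regeneration.* We use a construction in the style of Kuczek [Ku]. Let $\mathcal F_t$ be generated by the edges in $\{z_1\le t\}$. The $\sigma_i$ are stopping times. When $\sigma_i<\infty$, choose an endpoint $y_i$ of a path realizing $U_{\sigma_i}(0)$, measurably with respect to $\mathcal F_{\sigma_i}$. Let $\varsigma_i$ be the variable $\varsigma$ seen from $y_i$.

Recursively, call stage $i$ *attempted* if $\sigma_i<\infty$ and $\sigma_{i'}+\varsigma_{i'}\le\sigma_i$ for every earlier attempted stage $i'$. This event belongs to $\mathcal F_{\sigma_i}$. Let $M$ be the attempted stage with $\varsigma_M=\infty$, and put $M=\infty$ if there is none.

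Suppose that $\sigma_{i+1},\dots,\sigma_{2i}$ are finite, and that no $i'\le2i$ has $4^i\le\varsigma_{i'}<\infty$. Because of the gaps between windows, $M>2i$ then forces all stages $i+1,\dots,2i$ to be attempted and to fail. By successive conditioning, this has probability at most $100^{-i}$. Together with (B.2), this gives
$$\mathbb Q(M>2i)\le C\,100^{-i},\qquad\mathbb Q=\mathbb P(\,\cdot\mid\varsigma=\infty).$$
Thus $\mathbb E_{\mathbb Q}4^M\le C$, with $C$ independent of $\Theta$, and $\mathbb E_{\mathbb Q}\sigma_M<\infty$.

The event $\{M=i,\ y_i=y\}$ is contained in $\{\varsigma=\infty\}$. It is the intersection of an event determined by the edges up to the level of $y$ with the event that $\varsigma$ seen from $y$ is infinite. Hence the environment ahead of $y_M$ again has law $\mathbb Q$, and the construction can be iterated with i.i.d. increments.

By (B.1), each increment advances by $\sigma_M$ and has weight at most $a\sigma_M-D(\Theta-100d^24^M)$. Choose $\Theta>100d^2C$. The law of large numbers then gives $\liminf_tT(0,\mathbb H_t)/t<a$ almost surely under $\mathbb Q$. This contradicts (2.1). ∎

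*Proof of Proposition B.1.* By (2.1), there is $j_*$ such that, with probability at least $1/2$, we have $T(0,\mathbb H_j)\ge aj$ for all $j>j_*$. By FKG, the required bounds for $j>j_*$ hold together with probability at least $2^{-l-1}$.

Suppose that a path violates the bound for some $i$ and some $j\le j_*$. Let $z=(i,z_\perp)$ be its last vertex in $\mathbb H_i$ before it reaches $\mathbb H_{i+j}$. Then
$$|z_\perp|\le2j_*,\qquad U_j(z)\le aj-\Theta-|z_\perp|.$$
Let $D$ be the largest power of $2$ with $\Theta D\le\Theta+|z_\perp|$. Then $z$ has a $j$-jump at scale $D$, and $|z_\perp|<2\Theta D$.

So it suffices to exclude jumps at finitely many dyadic scales $D$, in at most $(4\Theta+2)^{d-1}$ columns of width $D$ at each scale. For large $l$, Lemma B.2 gives each column a probability of at least $e^{-2l/D}$. The FKG inequality and $\sum_D1/D\le2$ complete the proof. ∎

## Appendix C. Planting a cycle: Proof of Proposition 2.6

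This is a modification argument in the tradition of van den Berg and Kesten [BK]. Tied detours are constructed in [KRS], and general fixed patterns in [J]. Here the cost must be only exponential in the length of the pattern.

Put $\ell=KN$ and $l=5N/\eta$. We may assume that $G(W_1)G(W_2)>0$.

### C.1. A protected segment

Let $\varrho=\lceil(\Theta+9)/(2\eta)\rceil$. Let $\mathcal T$ be the set of vertices within supremum distance $\varrho+1$ of the segment $[-l,l]\mathbf e_1$. Let $\mathcal K$ be the event that all edges in $\mathcal T$ have weight at least $2-\eta$, and that
$$T(z,\mathbb H_{z_1+j})\ge aj-\Theta\qquad(z\in\mathcal T,\ 0\le j\le3l).$$
This event is increasing and depends only on $Q=\Lambda_{8l}$. By Proposition B.1 for $\underline G$, domination and FKG,
$$\mathbb P(\mathcal K)\ge e^{-C(d,\eta,\lambda)N}.\tag{C.1}$$

Let $\mathbb L=\{i\mathbf e_1+j\mathbf e_2:|i|\le l,\ |j|\le1\}$. On $\mathcal K$, for $z,z'\in\mathbb L$,
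$$T(z,z')\ge\begin{cases}(2-\eta)|z-z'|,&|z-z'|\le\varrho,\\a|z-z'|+5,&|z-z'|>\varrho.\end{cases}\tag{C.2}$$
The first case is immediate. In the second, assume that $z_1\le z'_1$, and cut a path after $\varrho$ edges. Its weight is at least
$$(2-\eta)\varrho+a(z'_1-z_1-\varrho)-\Theta\ge a(z'_1-z_1)+9.$$

### C.2. Selecting a location

Call a vertex $y$ *typical* if:

1. every path starting in $\Lambda_{2\ell}(y)$ with length $k\in[N,2\ell]$ has weight at least $(1+\eta)k$;
2. every staircase $\pi\subset\Lambda_{2\ell}(y)$ satisfies $Z(\pi)\le\max(|\pi|,N)$.

This event depends on a box of radius $O(N)$. It fails with probability at most $e^{-cN}$, by (2.2) and Lemma 2.1(b). For typical $y$ and $z,z'\in\Lambda_{2\ell}(y)$,
$$T(z,z')<\infty\quad\Longrightarrow\quad T(z,z')\le14d\max(|z-z'|,N).\tag{C.3}$$
This remains true after any weights are set to $1$.

For large $n$, $\Gamma$ is a lattice path with probability at least $1/5$. By Lemma 2.4, the expected number of typical $y\in\Gamma$ with $|y-nx|>\ell$, counted on this event, is at least $n/10$.

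Fix such a $y$. Let $\Pi$ be a staircase from $y$ to the first later vertex of $\Gamma$ at distance $\ell$ from $y$. For a subpath $\pi\subset\Pi$, let $V(\pi)$ be the value of $X$ when the weights on $\pi$ are set to $1$. Typicality gives $V(\Pi)\le X-\eta\ell$. Choose $\pi$ minimizing $V(\pi)+\eta|\pi|/2$. Then
$$V(\pi)\le X-\eta\ell/2.\tag{C.4}$$
By minimality, a path realizing $V(\pi)$ first meets $\pi$ at one endpoint $u$ and last meets it at the other endpoint $v$. Hence
$$V(\pi)=T(0,u)+|\pi|+T(v,nx).$$

Both $u$ and $v$ lie in the open cluster of $0$, and $X\le V(\pi)+T(u,v)$. By (C.3) and (C.4), $|\pi|\ge\eta\ell/(28d)$. So $\pi$ has a straight piece of length at least $3000d^2N/\eta^2$.

Write $\pi=\pi_-\pi_0\pi_+$, from $u$ to $v$, where $\pi_0$ has length $N-1$ and lies in the middle of this piece. Then $|\pi_\pm|\ge1300d^2N/\eta^2$. Use a lattice symmetry to transport $\mathbb L$, $Q$ and $\mathcal K$ so that $[0,N-1]\mathbf e_1$ becomes $\pi_0$.

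Comparing $\pi$ with its subpath from $z$ to $v$ gives
$$T(0,z)\ge T(0,u)+(1+\eta/2)|z-u|\qquad(z\in\pi).\tag{C.5}$$
We also have
$$T(0,z)>T(0,u)+|\pi_-|+4N\qquad(z\in Q).\tag{C.6}$$
Indeed, suppose that $T(0,z)<\infty$. After $\pi_+$ is opened, $z$ is connected to its first vertex, which is at distance at most $9dl$. By minimality and (C.3),
$$V(\pi)+\eta|\pi_-|/2\le V(\pi_+)\le T(0,z)+126d^2l+|\pi_+|+T(v,nx).$$
Since $\eta|\pi_-|/2>126d^2l+4N$, this gives (C.6). Both estimates have symmetric versions for $T(\cdot,nx)$.

### C.3. The modification

In the transported coordinates, take the boundary of the rectangle $[0,N-1]\mathbf e_1+[-1,1]\mathbf e_2$. It consists of two paths $P,P'$ between the endpoints of $\pi_0$, each with $N+1$ edges. Let $\mathsf H=\pi_-\cup P\cup P'\cup\pi_+$, and let $e$ be the first edge of $P$. We say that $y$ *selects* $\mathsf H$.

Consider any configuration $\tau^*$ with the following properties.

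- On $\pi_\pm$, the weights lie in $[1,1+K^{-1}]$.
- On $P\setminus\{e\}$ they lie in $W_1$, and on $P'$ they lie in $W_2$.
- Off $\mathsf H$, $\tau^*$ agrees with some $\tau'\in\mathcal K$ such that $\tau'\ge\tau$, with equality outside $Q$.

**Lemma C.1.** *We have $\tau^*\in\mathcal R_e$.*

*Proof.* The event $\mathcal R_e$ does not depend on the weight of $e$. Choose this weight so that $P$ and $P'$ have equal weights. Every weight on either side is then at least $a$, and the total excess over $a$ along a side is at most $2/N$.

For $z\in\mathsf H$, let $\phi(z)$ be the $\tau^*$-time from $u$ to $z$ along $\mathsf H$. Then
$$|\phi(z)-\phi(z')|\le|z-z'|+3N\qquad(z,z'\in\mathsf H),\tag{C.7}$$
and $\phi\le|\pi_-|+4N$ on the rectangle.

By (C.5) and (C.6), a $\tau$-geodesic from $0$ to $u$ avoids $Q$ and meets $\pi$ only at $u$. Its weight is therefore unchanged. The same holds from $v$ to $nx$. Thus the new value of $X$ is at most $V(\pi)+3N$, which is less than the old value by (C.4). So a $\tau^*$-geodesic must meet $\mathsf H$.

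For $z\in\mathsf H\setminus\pi_-$, (C.5)–(C.7) give $T(0,z)>T(0,u)+\phi(z)$, where $T$ refers to $\tau$. Since no weight off $\mathsf H$ has decreased, the first vertex of the geodesic in $\mathsf H$ lies in $\pi_-$. Likewise, its last one lies in $\pi_+$.

Take a subpath of the geodesic from $\pi_-$ to $\pi_+$ with no interior vertex in $\pi_\pm$, and cut it at its visits to $\mathsf H$. We claim that each piece, say from $z$ to $z'$, has weight at least $|\phi(z)-\phi(z')|$. This is clear for an edge of $\mathsf H$. Every other piece has no edge in $\mathsf H$, and there are two cases.

- If $|z-z'|\ge4N/\eta$, typicality gives weight at least $(1+\eta)|z-z'|\ge|z-z'|+4N$. Now use (C.7).
- Otherwise $z,z'\in\mathbb L$, since they are not both in $\pi_-$ or both in $\pi_+$. We have $|\phi(z)-\phi(z')|\le a|z-z'|+2/N$, with an additional $2a$ only when one point is in $\pi_-$ and the other in $\pi_+$. In that exceptional case, $|z-z'|\ge N-1>\varrho$. So (C.2) gives the claim.

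We may therefore replace this subpath by the route along $\mathsf H$ through $P$, or by the route through $P'$. Both replacements give geodesics. The first remains a geodesic when $\tau_e$ is lowered to $0$, and the second when it is raised to $\infty$. This is the event $\mathcal R_e$. ∎

### C.4. Conclusion

Fix a possible graph $\mathsf H$ with its marked edge $e$. By FKG and Strassen's theorem, $\tau$ can be coupled with $\tau'\sim\mathbb P(\,\cdot\mid\mathcal K)$ so that $\tau'\ge\tau$, with equality outside $Q$. Resample the weights on $\mathsf H\setminus\{e\}$ independently, conditioned to lie in the prescribed intervals. The resulting law has density at most
$$\big(\mathbb P(\mathcal K)\,\lambda^{\ell}\,G(W_1)^NG(W_2)^{N+1}\big)^{-1}$$
with respect to $\mathbb P$. By Lemma C.1,
$$\mathbb P(\mathcal R_e)\ge\mathbb P(\mathcal K)\,\lambda^{\ell}\,G(W_1)^NG(W_2)^{N+1}\,\mathbb P(\mathsf H\text{ is selected}).$$
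Each graph is selected by at most $N^C$ vertices, and each edge is marked in at most $N^C$ graphs. The expected number of selecting vertices is at least $n/10$. Summing over $\mathsf H$ and using (C.1) proves Proposition 2.6. ∎

## References

[ADM] A. Amorim, M. Durães, A. Melo. Analyticity of the Lyapunov exponents of random products of matrices. *Ergodic Theory Dynam. Systems* 46 (2026).

[BGN] D. Barsky, G. Grimmett, C. Newman. Percolation in half-spaces: equality of critical densities and continuity of the percolation probability. *Probab. Theory Related Fields* 90 (1991).

[BK] J. van den Berg, H. Kesten. Inequalities for the time constant in first-passage percolation. *Ann. Appl. Probab.* 3 (1993).

[CNN] V. H. Can, S. Nakajima, V. Q. Nguyen. Lipschitz-continuity of time constant in generalized first-passage percolation. arXiv:2312.03550.

[CD] R. Cerf, B. Dembin. The time constant for Bernoulli percolation is Lipschitz continuous strictly above $p_c$. *Ann. Probab.* 50 (2022).

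[CT] R. Cerf, M. Théret. Weak shape theorem in first passage percolation with infinite passage times. *Ann. Inst. H. Poincaré Probab. Statist.* 52 (2016).

[CoD] J. T. Cox, R. Durrett. Some limit theorems for percolation processes with necessary and sufficient conditions. *Ann. Probab.* 9 (1981).

[CK] J. T. Cox, H. Kesten. On the continuity of the time constant of first-passage percolation. *J. Appl. Probab.* 18 (1981).

[D] B. Dembin. Regularity of the time constant for a supercritical Bernoulli percolation. *ESAIM Probab. Stat.* 25 (2021).

[DG] K. Dubin, C. Gorski. Lipschitz continuity of the time constant for continuum percolation. arXiv:2605.31568.

[GM] O. Garet, R. Marchand. Asymptotic shape for the chemical distance and first-passage percolation on the infinite Bernoulli cluster. *ESAIM Probab. Stat.* 8 (2004).

[GMPT] O. Garet, R. Marchand, E. Procaccia, M. Théret. Continuity of the time and isoperimetric constants in supercritical percolation. *Electron. J. Probab.* 22 (2017).

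[GeP] A. Georgakopoulos, C. Panagiotis. Analyticity results in Bernoulli percolation. *Mem. Amer. Math. Soc.* 288 (2023).

[GoP] C. Gorski, E. Procaccia. Chemical distance in graphs of polynomial growth. arXiv:2507.09120.

[Gr] R. B. Griffiths. Nonanalytic behavior above the critical point in a random Ising ferromagnet. *Phys. Rev. Lett.* 23 (1969).

[G] G. Grimmett. *Percolation*, 2nd ed. Springer, 1999.

[J] A. Jacquet. Geodesics in first-passage percolation cross any pattern. *Electron. J. Probab.* 28 (2023).

[K] H. Kesten. Aspects of first passage percolation. *Lecture Notes in Math.* 1180, Springer, 1986.

[KRS] A. Krishnan, F. Rassoul-Agha, T. Seppäläinen. Geodesic length and shifted weights in first-passage percolation. *Comm. Amer. Math. Soc.* 3 (2023).

[Ku] T. Kuczek. The central limit theorem for the right edge of supercritical oriented percolation. *Ann. Probab.* 17 (1989).

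[MVV] K. Mulmuley, U. Vazirani, V. Vazirani. Matching is as easy as matrix inversion. *Combinatorica* 7 (1987).

[P] Y. Peres. Analytic dependence of Lyapunov exponents on transition probabilities. *Lecture Notes in Math.* 1486, Springer, 1991.

[R] T. Ransford. *Potential Theory in the Complex Plane*. Cambridge Univ. Press, 1995.

[SZ] J. M. Steele, Y. Zhang. Nondifferentiability of the time constants of first-passage percolation. *Ann. Probab.* 31 (2003).

[T] B. Terlat. Regularity of the time constant for last passage percolation on complete directed acyclic graphs. arXiv:2303.11927.

[YZ] J. E. Yukich, Y. Zhang. Singularity points for first passage percolation. *Ann. Probab.* 34 (2006).
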